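# Gaussian equilibration of a quasiperiodic integrable system after a quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions are expected to fluctuate at late times with Gaussian statistics around the generalized Gibbs ensemble (GGE). In the Aubry-André chain this has been observed numerically for the density in the delocalized regime and for the momentum distribution in the localized one. We prove it. We first show that the single-particle energies are rationally independent for every chain length and every nonzero algebraic coupling. We then derive a central limit theorem that holds for arbitrary initial states and one-body observables. In both noncritical regimes, almost every mode of the relaxing observable has fluctuations of size $L^{-1/2+o(1)}$, whose distribution lies within $L^{-1/2+o(1)}$ of a Gaussian in total variation. At the critical point both observables relax. For hard-core bosons in the delocalized regime, we prove that the momentum distribution relaxes to the GGE, that its time average differs from the GGE value by at most $L^{-1+o(1)}$, and that typical many-body eigenstates reproduce that value.

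## I. INTRODUCTION

Ultracold atoms in optical lattices evolve unitarily for long enough to test how an isolated quantum system settles down. If the system is integrable, simple observables are expected to approach the predictions of the generalized Gibbs ensemble (GGE) [1]. A complete account of this relaxation must also give the size and the distribution of the time fluctuations that remain.

Campos Venuti and Zanardi conjectured that, for free fermions, these fluctuations are usually Gaussian, with relative size $L^{-1/2}$ on $L$ sites [2]. They assumed rationally independent single-particle energies and proved the conjecture for particular observables in two translation-invariant models.

He, Santos, Wright, and Rigol tested this scenario numerically in the Aubry-André chain [3], following a study of hard-core bosons by Gramsch and Rigol [4]. They found Gaussian histograms of width $L^{-1/2}$ for the fermion density in the delocalized regime and for the fermion momentum distribution in the localized regime. At the critical point they found slower relaxation. Following Ref. [5], they related the widths to numerically computed properties of the single-particle eigenstates. They left open whether generalized eigenstate thermalization [6] holds for the bosonic momentum distribution.

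Later analytical work established relaxation of local observables under delocalizing transport or translation invariance [7], equilibration in quantum-chaotic quadratic models [8], and eigenstate typicality in translation-invariant ones [9]. Riddell and Bertini constructed translation-invariant chains with a rational independence property, whose nearest-neighbor version requires prime $L$ [10]. Sharp return-probability asymptotics have recently been obtained for the infinite delocalized Aubry-André chain [11]. To our knowledge, none of these works determines the distribution of the fluctuations in this model or controls its bosonic momentum distribution.

Here we prove Gaussian equilibration for the model of Ref. [3], including the noncritical couplings simulated there. Rational independence and all eigenvector estimates are proved as well. We then extend the analysis to the bosonic momentum distribution, which is not quadratic in the fermions.

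Section II defines the models, quenches, and ensembles. Section III treats fermions, and Sec. IV treats hard-core bosons. Section V summarizes the results and lists what remains open.

## II. MODELS AND QUENCHES

On an open chain with sites $1,\dots,L$, let

$$h=-\sum_{j=1}^{L-1}\big(|j\rangle\langle j+1|+\text{H.c.}\big)+\lambda V,\qquad V_{jj}=\cos(2\pi\varsigma j). \tag{1}$$

The frequency $\varsigma$ is any real irrational algebraic number, such as $(\sqrt5-1)/2$. Liouville's inequality gives $\|q\varsigma\|\ge c|q|^{-\beta}$ for integers $q\neq0$, where $\|\cdot\|$ here is the distance to $\mathbb Z$. Hence $n$ consecutive multiples of $\varsigma$, or of $2\varsigma$, have discrepancy $O(n^{-b})$ for some $b>0$ [12].

Spinless fermions have Hamiltonian $\sum h_{ij}\hat f_i^\dagger\hat f_j$. Hard-core bosons have Hamiltonian $\sum h_{ij}\hat b_i^\dagger\hat b_j$, which the Jordan-Wigner transformation maps onto the fermionic one. We study the densities $\hat n_j$ and the momentum distributions

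$$\hat m^f_k=\frac1L\sum_{i,j}e^{ik(i-j)}\hat f_i^\dagger\hat f_j,\qquad \hat m^b_k=\frac1L\sum_{i,j}e^{ik(i-j)}\hat b_i^\dagger\hat b_j,$$

where $k\in2\pi\mathbb Z/L$.

The system evolves with coupling $\lambda=\lambda_F$. Let $e_1<\dots<e_L$ be the eigenvalues of $h$, with real orthonormal eigenvectors $u_s$. For a mode $\ell$, either a site $j$ or a momentum $k$, let $p_s(\ell)=|\langle\ell|u_s\rangle|^2$. Put $d_j=\min(j,L+1-j)$.

The correlation matrix $G_{ij}=\langle\hat f_j^\dagger\hat f_i\rangle$ evolves as $G(\tau)=e^{-ih\tau}G(0)e^{ih\tau}$. We write $\rho_{ss'}=\langle u_s|G(0)|u_{s'}\rangle$ and $I_s=\rho_{ss}$. Since $0\le\rho\le1$, we have $\sum_{s'}|\rho_{ss'}|^2\le1$.

Below, $c$ and $C$ are positive constants independent of $L$, and all $o(1)$ terms are uniform in states and modes. Matrix norms are operator norms, except for the Hilbert-Schmidt norm $\|\cdot\|_2$.

We call a quench *extensive* if

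$$W\equiv\sum_{s\ne s'}|\rho_{ss'}|^2\ge cL. \tag{2}$$

For a Slater determinant, $W=\sum_sI_s(1-I_s)$.

**Lemma 1.** *The quench from the $N$-particle ground state at any $\lambda_I\ne\lambda_F$ is extensive if $N/L$ stays away from 0 and 1.*

*Proof.* Write $G=G(0)$, which commutes with the initial matrix $h_I$. Then $[h,G]=(\lambda_F-\lambda_I)[V,G]$, so

$$4\|h\|^2W\ge\|[h,G]\|_2^2\ge(\lambda_F-\lambda_I)^2\sum_j(V_{jj}-V_{j+1,j+1})^2|G_{j,j+1}|^2 .$$

By equidistribution, $|V_{jj}-V_{j+1,j+1}|<\delta$ on a fraction of bonds that vanishes with $\delta$. Since $|G_{j,j+1}|\le1$, it suffices to show that $\sum_j|G_{j,j+1}|\ge cL$.

Occupy the $N$ sites with the lowest $\lambda_IV_{jj}$, or the lowest $V_{jj}$ if $\lambda_I=0$, and call the resulting energy $E_0$. These sites have $j\varsigma$ in an arc of length $N/L+o(1)$. Hence at least $cL$ disjoint bonds join an occupied site to an empty one. On each such bond, put the particle in the lower eigenvector of the $2\times2$ block. This trial state has energy at most $E_0-cL$. The ground-state energy is at least $E_0-2\sum_j|G_{j,j+1}|$, and the claim follows. ∎

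### Ensembles of interest

*Infinite-time ensemble.* We draw $\tau$ uniformly from $[0,T]$ and let $T\to\infty$ at fixed $L$. An overline denotes the mean in this ensemble.

*Generalized Gibbs ensemble.* The GGE is the Gaussian state with correlation matrix $\overline G=\sum_sI_s|u_s\rangle\langle u_s|$. Its occupations $n_s\in\{0,1\}$ of the states $u_s$ are independent.

*Diagonal ensemble.* The diagonal ensemble (DE) weights each many-body eigenstate by its squared overlap with the initial state. For an initial Slater determinant, the $n_s$ then form a determinantal process with kernel $\rho$.

## III. SINGLE-PARTICLE ANALYSIS

### A. Absence of resonances

Call $\lambda$ *nonresonant* if $e_1,\dots,e_L$ are linearly independent over $\mathbb Q$ for every $L$.

**Theorem 1.** *Every nonzero real algebraic $\lambda$ is nonresonant. Only countably many real $\lambda$ fail to be nonresonant.*

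*Proof.* The number $w=e^{2\pi i\varsigma}$ is a value of $(-1)^{2\varsigma}$, so it is transcendental by the Gelfond-Schneider theorem [13].

Replace $V_{jj}$ in Eq. (1) by $(x^j+x^{-j})/2$, and call the eigenvalues $E_s(x)$. Given integers $c_s$, not all zero, define

$$R(x,\lambda)=\prod_{\pi\in S_L}\ \sum_sc_sE_{\pi(s)}(x).$$

This is a symmetric polynomial in the eigenvalues, so $R\in\mathbb Q[x,x^{-1},\lambda]$.

Fix $\lambda\ne0$ and let $x\to+\infty$. By Weyl's inequality the eigenvalues are $\lambda x^j/2+O(1)$, for $j=1,\dots,L$. Each factor of $R$ is then dominated by a single power of $x$ and is nonzero. Thus $R(\cdot,\lambda)$ is a nonzero Laurent polynomial.

If $\lambda$ is algebraic, so are its coefficients, and $R(w,\lambda)\neq0$. This excludes $\sum_sc_se_s=0$. It also shows that $R(w,\cdot)$ is a nonzero polynomial, so each relation holds for only finitely many $\lambda$. ∎

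For nonresonant $\lambda$, the Kronecker-Weyl theorem makes the phases $z_s=e^{ie_s\tau}=e^{i\theta_s}$ independent and uniform in the infinite-time ensemble.

### B. Distribution of the time fluctuations

For a Hermitian matrix $A$, the deviation of $\sum A_{ij}\hat f_i^\dagger\hat f_j$ from its GGE value is

$$X=\operatorname{Tr}A(G-\overline G)=\sum_{s,s'}\bar z_sF_{ss'}z_{s'},\qquad F_{ss'}=(1-\delta_{ss'})\rho_{ss'}A_{s's}. \tag{3}$$

Its variance is $\sigma^2=\|F\|_2^2$. For the occupation of a mode $\ell$, this is the known expression [3,5]

$$\sigma_\ell^2=\sum_{s\ne s'}p_s(\ell)p_{s'}(\ell)|\rho_{ss'}|^2\le\max_sp_s(\ell). \tag{4}$$

Let $d_{\rm TV}$ and $d_W$ denote the total-variation and Wasserstein-1 distances between distributions.

**Theorem 2.** *Let $h$ be any Hermitian matrix with rationally independent eigenvalues. For every initial state and every $A$,*

$$d_{\rm TV}\big(X,\mathcal N(0,\sigma^2)\big)\le12\|F\|/\sigma,\qquad d_W\big(X,\mathcal N(0,\sigma^2)\big)\le6\|F\|. \tag{5}$$

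*Here $\|F\|\le\|A\|$. For the occupation of a mode, $\|F\|\le\max_sp_s(\ell)$.*

Thus $\sigma/\|A\|\to\infty$ is by itself enough for Gaussian equilibration. For number-conserving models, this proves the conjecture of Ref. [2] for every observable with bounded $\|A\|$ and extensive variance, with error $O(L^{-1/2})$.

The criterion $\|F\|\ll\|F\|_2$ is familiar from de Jong's theorem on quadratic forms [14]. Our proof combines Meckes's treatment of Laplace eigenfunctions [15] with Chatterjee's second-order Poincaré argument [16].

*Proof.* On the torus of phases, $\Delta X=-2X$. Integration by parts gives $\overline{X\varphi(X)}=\overline{\Gamma\varphi'(X)}$, where $\Gamma=|\nabla X|^2/2$ has mean $\sigma^2$. Stein's inequalities [15,16] then give

$$d_{\rm TV}\le2\,\overline{|\Gamma-\sigma^2|}/\sigma^2,\qquad d_W\le\overline{|\Gamma-\sigma^2|}/\sigma .$$

The Poincaré inequality on the torus gives $\operatorname{Var}\Gamma\le\overline{|H\nabla X|^2}$, where $H$ is the Hessian of $X$.

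Put $y_s=\bar z_s(Fz)_s$. Then

$$\partial_sX=2\operatorname{Im}y_s,\qquad H_{ss'}=2\operatorname{Re}(\bar z_sF_{ss'}z_{s'})-2\delta_{ss'}\operatorname{Re}y_s .$$

Consequently $|H\nabla X|\le2\|F\|\,|\nabla X|+2(\sum_s|y_s|^4)^{1/2}$. We have $\overline{|\nabla X|^2}=2\sigma^2$ and

$$\sum_s\overline{|y_s|^4}\le2\sum_s[(F^2)_{ss}]^2\le2\|F\|^2\sigma^2 .$$

Hence $(\operatorname{Var}\Gamma)^{1/2}\le4\sqrt2\,\|F\|\sigma$, which proves Eq. (5).

Finally, $\rho'=\rho-\operatorname{diag}\rho$ has norm at most 1, and $F$ is the entrywise product of $\rho'$ and $A^T$. Schur's inequality gives $\|F\|\le\|A\|$. For a mode, $F=D^\dagger\rho'D$ with $D$ diagonal and $|D_{ss}|^2=p_s(\ell)$. ∎

Our main result for the Aubry-André chain is the following.

**Theorem 3.** *Let $\lambda_F$ be nonresonant and the quench extensive. Let $\ell$ run over sites if $|\lambda_F|<2$ and over momenta if $|\lambda_F|>2$. For all but $o(L)$ modes, the fluctuation $X_\ell$ of the fermion occupation satisfies*

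$$\sigma_\ell=L^{-1/2+o(1)},\qquad d_{\rm TV}\big(X_\ell/\sigma_\ell,\mathcal N(0,1)\big)\le L^{-1/2+o(1)}. \tag{6}$$

*If $|\lambda_F|=2$, then $\sigma_k\to0$ uniformly in $k$, and $\sigma_j\to0$ as $d_j\to\infty$.*

We prove below that, away from the critical point,

$$\max_sp_s(j)\le L^{o(1)}/d_j\quad(|\lambda|<2),\qquad \max_sp_s(k)\le\frac{C\ln L}{L}\quad(|\lambda|>2), \tag{7}$$

$$p_s(\ell)\ge L^{-1-o(1)}\quad\text{for all but }o(L^2)\text{ pairs }(s,\ell). \tag{8}$$

These bounds imply Eq. (6) as follows. For all but $o(L)$ modes, Eq. (7) gives $\max_sp_s(\ell)\le L^{-1+o(1)}$, and Eq. (8) fails for only $o(L)$ states. Pairs involving those states contribute $o(L)$ to $W$. Equations (2) and (4) therefore give $\sigma_\ell^2=L^{-1+o(1)}$, and Theorem 2 applies.

Equations (5) to (7) also give $L^{-1}\sum_\ell\overline{|X_\ell|}=L^{-1/2+o(1)}$. This is the power law fitted in Refs. [3,4].

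### C. Quenches to the delocalized regime

Let $|\lambda|<2$, and consider an eigenvector $u=u_s$ with energy $e$ and $u(0)=u(L+1)=0$. The vectors $\mathbf u_j=(u(j+1),u(j))^T$ obey

$$\mathbf u_j=S(j\varsigma)\mathbf u_{j-1},\qquad S(x)=\begin{pmatrix}\lambda\cos2\pi x-e&-1\\1&0\end{pmatrix}.$$

A conjugacy is a real-analytic $SL(2,\mathbb R)$-valued function with $B(x+1)=\pm B(x)$. It replaces $S(x)$ by $B(x+\varsigma)S(x)B(x)^{-1}$. Let $\Sigma$ be the spectrum of the infinite chain, and let $|\cdot|_r$ be the supremum norm on $|\operatorname{Im}x|<r$. We use two published results.

(i) For $e\in\Sigma$, there are $r>0$ and a constant $M_*\in SL(2,\mathbb R)$ such that conjugacies bring $S$ arbitrarily close to $M_*$ in $|\cdot|_r$ [17].

(ii) Let $M\in SL(2,\mathbb R)$, let $f$ be analytic with values in $sl(2,\mathbb R)$, and let $0<r'<r$. Suppose that $|f|_r\le\epsilon\le c\|M\|^{-D}(r-r')^{D\beta}$, where $D$ is a numerical constant. Then $Me^f$ is conjugate to $M_+e^{f_+}$, with $|f_+|_{r'}\le\epsilon^2$ and $\|M_+\|\le\max\{2,(1+2\epsilon)\|M\|\}$. The conjugacy is either $\epsilon^{1/2}$-close to the identity in $|\cdot|_{r'}$, or of the form $Q(x)e^{Y(x)}P$. In the latter case $Q$ is a rotation by $\pi qx$, $|Y|_r\le1$, and $P$ is constant, with

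$$|q|\le N_*=C|\ln\epsilon|/(r-r'),\qquad\|P\|\le C\|M\|N_*^\beta .$$

This is Proposition 3.1 of Ref. [18], with the form of the conjugacy taken from its proof.

By (i) and compactness, finitely many conjugacies make (ii) applicable throughout a neighborhood of $\Sigma$. Iterate (ii) with $\epsilon_m=\epsilon_0^{2^m}$ and $r_m=r(1+2^{-m})/2$. The $m$th conjugacy has $C^1$ norm at most $C^{m+1}$ on the real line.

Set $K=\exp[(\ln\ln L)^3]=L^{o(1)}$. After $O(\ln\ln L)$ steps we obtain, for large $L$,

$$B(x+\varsigma)S(x)B(x)^{-1}=M+O(L^{-10}),\qquad\|M\|\le C,\qquad\|B\|_{C^1}^2\le K. \tag{9}$$

If $e$ lies outside this neighborhood, the Combes-Thomas estimate gives $|u(j)|\le Ce^{-cd_j}$. Such states satisfy Eq. (7), and there are only $O(1)$ of them because $\sum_sp_s(j)=1$. For all other states, put $w_j=B((j+1)\varsigma)\mathbf u_j$, so that $\sum_j|w_j|^2\le2K$.

*Upper bound.* We use a version of Gordon's argument. Since $M+M^{-1}=\operatorname{Tr}M$, Eq. (9) gives

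$$w_{j+1}+w_{j-1}=(\operatorname{Tr}M)w_j+O(KL^{-10}).$$

Let $T_n$ be the $n$th Chebyshev polynomial evaluated at $\operatorname{Tr}M/2$. The Green function of this recurrence is bounded by $n\max(1,|T_n|)$ over $n$ steps. Hence, for $0\le n<d_j$,

$$\tfrac12(w_{j+n}+w_{j-n})=T_nw_j+O\big(KL^{-8}\max(1,|T_n|)\big).$$

Because $T_{2n}=2T_n^2-1$, at least a quarter of these $n$ have $|T_n|\ge1/2$. Summing the squared norms over them shows that either $|w_j|\le L^{-5}$ or $d_j|w_j|^2\le CK$. Thus $p_s(j)\le CK^2/d_j$, which is Eq. (7).

*Regular states.* Put $\delta=K^{-4}$, and call $s$ regular if $|\operatorname{Tr}M|\le2-\delta^2$. Then $\|M^n\|\le C/\delta$ for all $n$. By Eq. (9), every transfer matrix within the chain has norm at most $CK^5$. Normalization gives

$$u_s(j)^2+u_s(j+1)^2\ge L^{-1-o(1)}\qquad(0\le j\le L,\ s\text{ regular}). \tag{10}$$

We claim that all but $o(L)$ states are regular. By Sturm's oscillation theorem, the lifted angle of $\mathbf u_j$ advances along the chain by $\pi s+O(1)$. The matrix $B(x)$ advances lifted angles by $\pi qx+O(K)$, where its degree $q$ satisfies $|q|\le K$. The angle $\psi_j$ of $w_j$ therefore obeys

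$$\psi_L-\psi_0=\pi(s+qL\varsigma)+O(K). \tag{11}$$

Each step $\psi_{j-1}\mapsto\psi_j$ is an increasing map within $O(L^{-10})$ of one fixed lift of $M$. Write that lift as $\psi\mapsto\psi+\pi m+g(\psi)$, with $m$ an integer, $g$ periodic, and $|g''|\le C$.

If $s$ is not regular, the rotation number of the lift lies within $C\delta$ of $\pi\mathbb Z$. We can then choose $m$ so that $\min g\le C\delta$ and $\max g\ge-C\delta$. It follows that $g\le C\delta$ on an interval of length $\delta^{1/2}$ around its minimum. By monotonicity, $\psi_j-\pi mj$ needs at least $c\delta^{-1/2}$ steps to cross each translate of this interval upward. The same argument at the maximum limits downward motion. Hence

$$\psi_L-\psi_0=\pi mL+O(1+\delta^{1/2}L).$$

Comparison with Eq. (11) confines $s$, for each $q$, to $O(K+L/K^2)$ values. There are $O(K)$ choices of $q$, which proves the claim.

*Single sites.* Call $(s,j)$ small if $|u_s(j)|\le|\mathbf u_j|/\ln L$, and fix an integer $m$. Suppose that $(s,j)$ and $(s,j+l)$ are both small, with $1\le l<m$. The recurrence then shows that the determinant of $h-e_s$ restricted to $[j+1,j+l-1]$ has modulus at most $C^m/\ln L$.

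For given $j$, this confines $e_s$ to at most $m^2$ intervals of length $o(1)$. The normalized eigenvalue counting function converges uniformly to the continuous integrated density of states, so these intervals contain $o(L)$ eigenvalues.

Apart from $o(L^2)$ pairs, the small sites of each state are therefore at least $m$ apart. Since $m$ is arbitrary, only $o(L^2)$ pairs are small. Together with Eq. (10), this proves Eq. (8).

### D. Quenches to the localized regime

Let $|\lambda|>2$. We adapt Jitomirskaya's interpolation argument [19] to the open chain. Let $P_n(x)$ be the determinant of $h-e$ on $n$ consecutive sites with phases $x,x+\varsigma,\dots$. By reflection symmetry, it is a polynomial of degree at most $n$ in $\cos2\pi[x+(n-1)\varsigma/2]$.

The Lyapunov exponent $\gamma(e)$ is continuous and at least $\ln|\lambda/2|$. For each $\epsilon>0$, we have $|P_n|\le C_\epsilon e^{(\gamma+\epsilon)n}$, uniformly in $x$ and in bounded $e$ [20].

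The entries of the $n$-step transfer matrix are, up to signs and shifts, $P_n$, $P_{n-1}$, and $P_{n-2}$. Among any three consecutive lengths, one therefore has $\sup_x|P_n|\ge ce^{\gamma n}$. We call such $n$ admissible.

**Lemma 2.** *Let $n$ be large and admissible, and let $i,j\in(n,L-n]$ satisfy $|i-j|>n$. Let $\Delta$ be the minimum of $\|(a+a'+n-1)\varsigma\|$ and of the nonzero $\|(a-a')\varsigma\|$, over $a,a'\in[i-n,i]\cup[j-n,j]$. Then every normalized eigenvector satisfies*

$$\min(|u(i)|,|u(j)|)\le C\Delta^{-4}e^{-cn}. \tag{12}$$

*Proof.* If $n/5\le i-a\le4n/5$, Cramer's rule on the box $[a,a+n-1]$ gives

$$|P_n(a\varsigma)u(i)|\le Ce^{4(\gamma+\epsilon)n/5}.$$

The same holds with $j$ in place of $i$. Choose $n+1$ such values of $a$, forming two blocks of consecutive integers. Interpolate $P_n$ at the nodes $\cos2\pi t_a$, where $t_a=[a+(n-1)/2]\varsigma$.

Each difference of cosines factors into two sines. The numerator and the denominator of each Lagrange polynomial thus consist of four products of factors $|2\sin\pi(t+a\varsigma)|$, each taken over a block, with the node's own factor removed.

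In a full block, every factor except the smallest is at least $cn^{-\beta}$, and the product of those factors is $e^{o(n)}$ uniformly in $t$. To see this, apply Koksma's inequality [12] to $\ln|2\sin\pi t|$ truncated at distance $cn^{-\beta}$ from the integers. The untruncated function has mean zero, and the error is $O(n^{1-b}\ln n)$.

In the denominators, the remaining smallest factors are at least $c\Delta$. The Lagrange polynomials are therefore bounded by $\Delta^{-4}e^{o(n)}$ on $[-1,1]$. Comparing with $\sup|P_n|\ge ce^{\gamma n}$ and taking $\epsilon$ small proves Eq. (12). ∎

*Upper bound.* We always have $\Delta\ge cL^{-\beta}$. Take $n_1=\lceil C_1\ln L\rceil$ with $C_1$ large, and apply Lemma 2 with an admissible $n\in[n_1-2,n_1]$. Away from boundary layers of width $n_1$, all sites with $|u|>L^{-2}$ then lie within $n_1$ of one another. Hence

$$Lp_s(k)\le\Big(\sum_j|u(j)|\Big)^2\le C\ln L,$$

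which is Eq. (7).

*Typical states.* Since $\sum_sp_s(j)=1$, all but $o(L)$ states have weight at most $L^{-1/2}$ within $3n_1$ of the ends. For such a state, let $j_s$ maximize $|u_s|$. Then $p_s(j_s)\ge c/\ln L$, so $j_s$ lies outside these layers. Moreover, at most $C\ln L$ states share a given $j_s$.

By the discrepancy bound, only $O(L/\ln^2L)$ sites $j$ satisfy $\|(2j+q)\varsigma\|<(\ln L)^{-3}$ for some $|q|\le5n_1$. We discard the $O(L/\ln L)$ states centered on these sites.

For the remaining states and $|i-j_s|\le n_1$, apply Lemma 2 with an admissible $n$ between $|i-j_s|-3$ and $|i-j_s|-1$. Now $\Delta\ge(\ln L)^{-C}$, and $|u_s(i)|\le|u_s(j_s)|$. Therefore

$$|u_s(i)|\le(\ln L)^Ce^{-c|i-j_s|}\qquad(|i-j_s|\le n_1), \tag{13}$$

the bound being trivial at bounded distances.

*Lower bound.* Define $f(\zeta)=\sum_{|m|\le n_1}u_s(j_s+m)\zeta^m$. The omitted sites have $\ell^1$ norm $O(L^{-1/5})$, so

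$$\sqrt{Lp_s(k)}=|f(e^{ik})|+O(L^{-1/5}).$$

By Eq. (13), $|f|\le\mathcal M=(\ln L)^C$ on a fixed annulus $|\ln|\zeta||\le a$. By Parseval's identity, $|f(\zeta_0)|\ge1/2$ at some point $\zeta_0$ of the unit circle.

The function $g=\ln(\mathcal M/|f|)$ is nonnegative and superharmonic on the annulus. The harmonic measure of the annulus $|\ln|\zeta||<a/2$, seen from $\zeta_0$, has density bounded below. The mean of $g$ on the circle $\ln|\zeta|=a/2$ is therefore at most $Cg(\zeta_0)\le C\ln\ln L$. Circular means of $g$ are concave in $\ln|\zeta|$ and nonnegative, so the mean on the unit circle is at most twice this.

Markov's inequality now gives $|f(e^{ik})|\ge e^{-\sqrt{\ln L}}$ outside a set of measure $o(1)$. Between adjacent lattice momenta, $f$ changes by at most $Cn_1\mathcal M/L$. Half of this lower bound thus holds at all but $o(L)$ lattice momenta, which proves Eq. (8).

### E. Quenches to the critical point

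At $|\lambda|=2$, the infinite chain has no square-summable eigenvector for any phase and any irrational frequency [21].

Suppose that $p_s(j)\ge c$ along a sequence with $d_j\to\infty$. Translate $j$ to the origin and pass to a subsequence along which the phase, the energy, and all components of $u_s$ converge. The limit is a nonzero square-summable eigenvector, a contradiction.

Suppose instead that $p_s(k)\ge c$ along a sequence with $L\to\infty$. The amplitudes $g_q=L^{-1/2}\sum_ju_s(j)e^{i(k+2\pi\varsigma q)j}$ obey

$$\tfrac\lambda2(g_{q+1}+g_{q-1})-2\cos(k+2\pi\varsigma q)\,g_q=e_sg_q+O(L^{-1/2}).$$

Any fixed finite set of these plane waves becomes orthonormal as $L\to\infty$. A subsequential limit of $g$ is therefore a nonzero square-summable eigenvector of a critical chain, again a contradiction.

Equation (4) now completes the proof of Theorem 3. ∎

## IV. MANY-BODY ANALYSIS

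The bosonic momentum distribution contains Jordan-Wigner strings of every length, so Theorem 2 does not apply to it directly. Decay of such strings has been proved under localization hypotheses [22]. In the delocalized regime we obtain it from particle-number fluctuations.

Write $\delta m_k=\langle\hat m^b_k\rangle-\langle\hat m^b_k\rangle_{\rm GGE}$, where the first expectation is taken either at time $\tau$ or in a many-body eigenstate.

**Theorem 4.** *Let $|\lambda_F|<2$ be nonresonant, and consider an extensive quench from a Slater determinant.*

*(a) The mean of $\max_k|\delta m_k|$ is at most $L^{-1/2+o(1)}$. This holds for the average over time, and for the average over eigenstates with either DE or GGE weights.*

*(b) For each $k$, there is $\sigma^b_k\le L^{-1/2+o(1)}$ such that the infinite-time distribution satisfies*

$$d_W\big(\delta m_k,\mathcal N(0,(\sigma_k^b)^2)\big)\le L^{-1+o(1)} .$$

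*In particular, $|\overline{\delta m_k}|\le L^{-1+o(1)}$.*

We prove the theorem in three steps, writing $\mathbb E$ for any of the three averages in (a).

### A. Strings and number fluctuations

All the states involved are Gaussian. For $i<j$ and $J=[i,j]$, Wick's theorem expresses $\langle\hat b_i^\dagger\hat b_j\rangle$ as $\pm\frac12$ times a minor of order $|J|-1$ of $1-2G_J$, where $G_J$ is the restriction of $G$ to $J$ [23].

Such a minor is bounded by the product of the $|J|-1$ largest singular values. For $0\le x\le1$, we have $|1-2x|\le e^{-2x(1-x)}$. Hence

$$|\langle\hat b_i^\dagger\hat b_j\rangle|\le e^{-2v_J},\qquad v_J=\operatorname{Tr}G_J(1-G_J). \tag{14}$$

The quantity $v_J$ is the variance of the particle number in $J$. Let $\Pi$ project onto $J$. When $G$ is a projector, $v_J=\|\Pi G(1-\Pi)\|_2^2$.

### B. Long strings

Fix $\epsilon>0$ and put $r=L^\epsilon$. Suppose that $\Lambda=\min(|J|,|J^c|)\ge r$, and write $p_s(J)=\sum_{j\in J}p_s(j)$.

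*Time average.* Keeping only regular states and using Eqs. (2) and (10), we find

$$\overline{v_J}\ge\sum_{s\ne s'}|\rho_{ss'}|^2p_s(J)p_{s'}(J^c)\ge\Lambda L^{-o(1)}. \tag{15}$$

The derivative of $G$ along a unit vector on the torus is, up to a factor $i$, a commutator $[D,G]$ with $\|D\|_2=1$. Hence $\sqrt{v_J}$ is a 2-Lipschitz function of the phases. Its variance is at most 4, and it has Gaussian tails with constants independent of $L$ [24]. Therefore $v_J\ge\overline{v_J}/4$ except with probability $\exp(-\Lambda L^{-o(1)})$.

*GGE state.* By concavity, $v_J(\overline G)\ge\overline{v_J}$.

*Eigenstates.* In an eigenstate with occupations $n_s$,

$$v_J=\sum_{s\neq s'}n_s(1-n_{s'})|\Pi_{ss'}|^2 .$$

Put $a_s=\sum_{s'\ne s}|\Pi_{ss'}|^2=p_s(J)p_s(J^c)$. Both the DE and the GGE are determinantal, so $\mathbb E\,n_s(1-n_{s'})\ge I_s(1-I_{s'})$. We also have $I_s(1-I_{s'})+I_{s'}(1-I_s)\ge I_s(1-I_s)$. Equations (2) and (10) then give

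$$\mathbb E\,v_J\ge\tfrac12\sum_sI_s(1-I_s)a_s\ge\Lambda L^{-o(1)} .$$

Flipping $n_s$ changes $v_J$ by at most $a_s$, and $\sum_sa_s^2\le\Lambda$. Under a determinantal measure, a function with such bounded differences deviates from its mean by $t$ with probability at most $2\exp(-ct^2/\sum_sa_s^2)$ [25]. Thus $v_J\ge\mathbb Ev_J/2$ except with probability $\exp(-\Lambda L^{-o(1)})$.

By Eq. (14), strings with $\Lambda\ge r$ contribute less than any power of $1/L$ to $\mathbb E\max_k|\delta m_k|$. Only $O(r^2)$ strings have $|J^c|<r$, and they contribute $O(r^2/L)$.

### C. Short strings

It remains to treat $|J|<r$. Put $\delta G=G-\overline G$. In all three ensembles,

$$\mathbb E|\delta G_{ab}|^2\le\max_sp_s(b)\le L^{o(1)}/d_b. \tag{16}$$

For the time average, this follows as in Eq. (4). For eigenstates, $G_{ab}=\sum_sn_su_s(a)u_s(b)$, and a determinantal process satisfies $\operatorname{Var}\sum_sc_sn_s\le\sum_sc_s^2$.

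Along the segment from $\overline G$ to $G$, the matrix $1-2G_J$ is a contraction, so all its minors have modulus at most 1. The first and second derivatives of $\langle\hat b_i^\dagger\hat b_j\rangle$ with respect to the entries of $G$ are therefore bounded by 2. Each site belongs to at most $r^2$ short intervals, so

$$\mathbb E\max_k|\delta m_k|\le\frac{Cr^3}{L}\sum_b\Big(\frac{L^{o(1)}}{d_b}\Big)^{1/2}+\frac{Cr^2}{L}\le r^3L^{-1/2+o(1)} .$$

This proves (a), since $\epsilon$ is arbitrary.

For (b), expand the short strings to first order:

$$\delta m_k=\operatorname{Tr}(A_k\delta G)+R_k .$$

The Hermitian matrix $A_k$ has bandwidth $r$ and entries $O(r^2/L)$, so $\|A_k\|\le Cr^3/L$. The Taylor remainder of one string is at most $Cr^2\sum_{a,b\in J}|\delta G_{ab}|^2$. Including the long strings in $R_k$, Eq. (16) gives

$$\overline{|R_k|}\le\frac{Cr^5}{L}\sum_b\frac{L^{o(1)}}{d_b}+\frac{Cr^2}L\le r^5L^{-1+o(1)} .$$

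The linear term has variance $(\sigma^b_k)^2\le\|A_k\|_2^2\le Cr^6/L$. By Theorem 2, it lies within Wasserstein distance $Cr^3/L$ of a centered Gaussian with that variance. Adding $\overline{|R_k|}$ and letting $\epsilon\to0$ sufficiently slowly proves (b). ∎

## V. SUMMARY

We have proved Gaussian equilibration for the fermion density in the delocalized regime of the Aubry-André chain and for the fermion momentum distribution in the localized regime. The result holds for almost every mode separately, whereas the histograms of Ref. [3] pool all modes. It fixes the exponent $1/2$, gives a rate of convergence to the Gaussian, and covers every extensive quench to a nonresonant noncritical coupling. At the critical point, we proved that both observables relax.

For hard-core bosons in the delocalized regime, the whole momentum distribution relaxes to the GGE, and its fluctuations are Gaussian up to an error $L^{-1+o(1)}$. The eigenstates that carry almost all the weight of the DE and of the GGE share this momentum distribution. This establishes generalized eigenstate thermalization in its typical-eigenstate form.

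Several questions remain open. We have not derived the critical exponent $1/4$ reported in Ref. [3], nor the shape of the critical distribution. We have no lower bound on the bosonic variance, and our eigenstate result does not exclude rare exceptional states. The bosonic momentum distribution at $|\lambda_F|\ge2$ is also not covered. Finally, our statements concern infinite-time statistics and give no relaxation time.
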